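\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Correlated phase rigidities of chaotic wave functions\\
in the orthogonal-to-unitary crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When time-reversal symmetry is weakly broken, the statistics of $n$ chaotic
wave functions is governed by the matrix $W_{jk}=\int d\vec r\,\psi_j\psi_k$.
Its distribution was known exactly only for $n=1$. We derive the joint density
of $W$ and the $n$ energy levels for every $n$, every set of level separations,
and every value of the crossover parameter. Late in the crossover this density
establishes the Gaussian surmise of Adam, Brouwer, Sethna, and Waintal. It also
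gives in closed form a correlation between the phase rigidities $|W_{jj}|^2$ of
different levels, which the surmise misses and which changes sign with the level
separation. We prove that the joint law is universal, holding in particular for
non-Gaussian Wigner matrices at any fixed energy in the bulk.
\end{abstract}

\maketitle

Successive Coulomb-blockade peaks of a quantum dot probe the intensities of
successive chaotic wave functions \cite{dots}. If time-reversal symmetry is
intact or fully broken, the dot is described by the Gaussian orthogonal or
unitary ensemble (GOE or GUE), and these intensities are independent of each
other and of the spectrum \cite{mehta}. A weak magnetic field destroys this
independence \cite{adam,braig}. The statistics of $n$ states is then controlled
by the overlaps $W_{jk}=\int d\vec r\,\psi_j\psi_k$ of each state with the time
reverse of each of them \cite{french,adam}.

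For a single state the problem has been solved. Van Langen, Brouwer, and
Beenakker \cite{vlbb}, using a formula of Sommers and Iida \cite{sommers}, found
the distribution of the ``order parameter'' or phase rigidity
$\rho_j=|W_{jj}|^2$ in the Gaussian crossover ensemble of Pandey and Mehta
\cite{pandey}. Its finite width explains the long-range correlations within one
wave function \cite{falko} and the non-Gaussian distribution of level velocities
\cite{taniguchi}.

For several states the closest work is that of Adam, Brouwer, Sethna, and
Waintal \cite{adam}. They surmised that close to the unitary limit the $W_{jk}$
are independent Gaussians, tested this numerically, and computed the variances
diagrammatically. We know of no exact distribution for $n\ge2$. Nor do we know
of a proof, even for $n=1$, that the law of $W$ extends to non-Gaussian random
matrices. For the level spacings in the crossover such a proof has just been
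given by Eisley and Zhang \cite{eisley}.

Here we settle both questions. Our main result, Eq.~(\ref{main}), is the joint
density of $n$ levels and their overlap matrix throughout the crossover. It
contains an integral over a compact manifold of dimension $4n^2$, which we
evaluate for nearly degenerate levels [Eq.~(\ref{hankel})] and late in the
crossover [Eq.~(\ref{pair})]. The distribution of Ref.~\cite{vlbb} is the case
$n=1$. We then show that the law of $W$ is unchanged if the Gaussian matrices
are replaced by any matrices from a large class.

The Hamiltonian is the $N\times N$ matrix $H=S+V$, $V=iA$, with $S$ real
symmetric and $A$ real antisymmetric. In the Gaussian ensemble its density is
\begin{equation}\label{model}
p(H)=z_N^{-1}\exp\left(-\frac{\Tr S^2}{4N}-\frac{\Tr V^2}{\gamma}\right),
\qquad \gamma=2\alpha^2=4a .
\end{equation}
Thus $\langle S_{ij}^2\rangle=N$ and $\langle A_{ij}^2\rangle=a$ for $i\neq j$.
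The crossover parameter $\alpha>0$ is that of Ref.~\cite{vlbb}, and the mean
level spacing at the band center is $\pi$. For $K\times K$ matrices with these
same variances the normalization is
$z_K=(4\pi N)^{K/2}(\pi^2\gamma N)^{K(K-1)/4}$. Flat matrix measures are
products over the independent real and imaginary parts of the elements, and a
bar denotes complex conjugation.

Choose $n$ distinct levels, $\Lambda=\diag(E_1,\ldots,E_n)$, and let their
eigenvectors, with independent uniform phases, be the columns of the $N\times n$
matrix $U$. Define
\begin{equation}
W=U^TU,\qquad \Theta=1-W\bar W,\qquad Y=2U^TV\bar U .
\end{equation}
The matrix $W$ is symmetric with $\|W\|\le1$. The Hermitian matrix $Y$ contains
the matrix elements of the symmetry-breaking term, and it is convenient to keep
it as a variable. We seek the mean density $R_n(E,W,Y)$ of ordered $n$-tuples of
levels, for $N\to\infty$ at fixed $n$, $\alpha$, and $E_j$.

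The first step is to split off the chosen states, as was done for one state in
Ref.~\cite{sommers}. (A related approach to non-Hermitian matrices is used in
Ref.~\cite{afs}.) Let $H'$ be the restriction of $H$ to their orthogonal
complement. The Jacobian for diagonalizing $H$, relative to the normalized Haar
measure, is $\pi^{N(N-1)/2}/\prod_{j=1}^Nj!$ times the squared Vandermonde
determinant \cite{mehta}. Applying it to $H$, and in reverse to $H'$, shows that
$(E,U,H')$ has the mean density
\begin{equation}\label{weyl}
c_N\prod_{j<k}(E_j-E_k)^2\prod_{j=1}^n\det(E_j-H')^2\;p(H),\qquad
c_N=\prod_{j=1}^n\frac{\pi^{N-j}}{(N-j)!}.
\end{equation}
Under the Haar measure $W$ is an $n\times n$ corner of a matrix from the
circular orthogonal ensemble. With $M=N-2n$, its density is
$k_N(\det\Theta)^{(M-1)/2}$ \cite{coe}. Rescaling $W$ by $N^{-1/2}$ makes this
density Gaussian, so that $k_N\simeq2^{-n}(N/\pi)^{n(n+1)/2}$.

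The columns of $F=(\bar U,U)$ span a $2n$-dimensional space $\mathcal V$ that is
invariant under conjugation. Let the columns of $O$ be a real orthonormal basis
of its complement. In the orthonormal basis
$\bigl((\bar U-U\bar W)\Theta^{-1/2},O\bigr)$ we write
$H'=\left(\begin{smallmatrix}h&g^\dagger\\ g&H_0\end{smallmatrix}\right)$.
From $HU=U\Lambda$ and $2V=H-\bar H$ one finds
\begin{equation}
Y=\Theta^{1/2}h\,\Theta^{1/2}+W\Lambda\bar W-\Lambda,\qquad
\xi\equiv O^TH\bar U=g\,\Theta^{1/2}.
\end{equation}
Hence $dh\,dg=(\det\Theta)^{-n-M}dY\,d\xi$ and
\begin{equation}\label{det}
\det(x-H')=\frac{1}{\det\Theta}
\det\begin{pmatrix}m(x)&-\xi^\dagger\\-\xi&x-H_0\end{pmatrix},\qquad
m(x)=x-\Lambda-W(x-\Lambda)\bar W-Y .
\end{equation}
The same two relations give $2O^TVF=(\xi,-\bar\xi)$, $2O^TSF=(\xi,\bar\xi)$, and
\begin{equation}\label{GA}
\cG\equiv F^\dagger F=\begin{pmatrix}1&W\\ \bar W&1\end{pmatrix},\qquad
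\cA\equiv2F^\dagger VF=
\begin{pmatrix}Y&W\Lambda-\Lambda W\\ \Lambda\bar W-\bar W\Lambda&-\bar Y\end{pmatrix}.
\end{equation}
The eigenvalues of $\cG$ are $1\pm w_j$, with $w_j$ the singular values of $W$.
In particular $\det\cG=\det\Theta$ and $\Tr\cG^{-1}=2\Tr\Theta^{-1}$.

Since the projector onto $\mathcal V$ is $F\cG^{-1}F^\dagger$, the exponential in
Eq.~(\ref{model}) separates into three factors. The first is the Gaussian weight
of the $M\times M$ matrix $H_0$. The second comes from the block on $\mathcal V$
and equals $e_N\exp[-\Tr(\cG^{-1}\cA)^2/4\gamma]$, where the contribution
$e_N\le1$ of $S$ tends to one at fixed $E,W,Y$. The third is a factor
$\exp(-\frac12\zeta\,\cC^{-1}\zeta^\dagger)$ for each row $\zeta$ of
$(\xi,-\bar\xi)$, with
\begin{equation}
\cC\equiv\begin{pmatrix}\Gamma&\Omega\\ \bar\Omega&\bar\Gamma\end{pmatrix}
=\left[\frac{\cG^{-1}}{\gamma}+\frac{(2-\cG)^{-1}}{4N}\right]^{-1}.
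\end{equation}
The rows of $\xi$ are therefore independent Gaussian vectors with
$\langle\bar\xi_j\xi_k\rangle=\Gamma_{jk}$ and
$\langle\bar\xi_j\bar\xi_k\rangle=-\Omega_{jk}$, and each has the normalization
integral $\pi^n(\det\cC)^{1/2}$. Note that $\|\cC\|\le2\gamma$, while
$\Gamma\to\gamma$ and $\Omega\to\gamma W$ for $N\to\infty$. Multiplying all
factors we obtain the density at finite $N$,
\begin{align}
R_n^{(N)}&=c_Nk_N\frac{z_M}{z_N}(\pi\gamma)^{nM}\,
\frac{\prod_{j<k}(E_j-E_k)^2}{(\det\Theta)^{3n+1/2}}\;
e^{-\Tr(\cG^{-1}\cA)^2/4\gamma}\;e_NT_NZ_N,\label{finite}\\
T_N&=\det\left[1+\frac aN\,\cG(2-\cG)^{-1}\right]^{-M/2}
\longrightarrow\exp\left(na-\alpha^2\Tr\Theta^{-1}\right),\label{TN}\\
Z_N&=\left\langle\prod_{\mu=1}^{2n}
\det\begin{pmatrix}m(x_\mu)&-\xi^\dagger\\-\xi&x_\mu-H_0\end{pmatrix}
\right\rangle_{\xi,H_0},
\end{align}
where $X=\diag(x_1,\ldots,x_{2n})=\diag(E_1,E_1,\ldots,E_n,E_n)$.

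The second step is to find $Z_N$ for large $N$. We adapt the duality between
real symmetric and quaternion matrices \cite{efetov,brezin} to these bordered
determinants. For $d\times d$ matrices, with $D_1$ and $D_2$ antisymmetric,
define the Grassmann integral
\begin{equation}\label{Phi}
\Phi(D_0,D_1,D_2)=\int d\bar\phi\,d\phi\;
e^{\bar\phi D_0\phi+\frac12\bar\phi D_1\bar\phi+\frac12\phi D_2\phi}
=(-1)^{d(d-1)/2}\Pf\begin{pmatrix}D_1&D_0\\-D_0^T&D_2\end{pmatrix},
\end{equation}
normalized such that $\Phi(D_0,0,0)=\det D_0$. Represent the $\mu$-th
determinant by Grassmann vectors $\phi_\mu$ and $\chi_\mu$, with $n$ and $M$
components. The Gaussian averages over $\xi$ and $H_0$ produce the exponent
\begin{align}
&\sum_\mu\left[\bar\phi_\mu m(x_\mu)\phi_\mu+x_\mu\bar\chi_\mu\chi_\mu\right]
-\frac12\sum_{\mu\nu}\left[b_+(\bar\chi_\mu\chi_\nu)(\bar\chi_\nu\chi_\mu)
+b_-(\bar\chi_\mu\bar\chi_\nu)(\chi_\mu\chi_\nu)\right]\nonumber\\
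&\quad-\sum_{\mu\nu}\left[(\bar\phi_\nu\Gamma\phi_\mu)(\bar\chi_\mu\chi_\nu)
-\tfrac12(\bar\phi_\mu\Omega\bar\phi_\nu)(\chi_\mu\chi_\nu)
-\tfrac12(\phi_\mu\bar\Omega\phi_\nu)(\bar\chi_\mu\bar\chi_\nu)\right],
\end{align}
with $b_\pm=N\pm a$. The terms quartic in $\chi$ are generated by averaging
$\exp[iN(\bar\chi q\chi+\frac12\bar\chi r\bar\chi+\frac12\chi\bar r\chi)]$ over a
Hermitian matrix $q$ and a complex antisymmetric matrix $r$, both $2n\times2n$,
with the weight $\exp(-N^2\Tr q^2/2b_+-N^2\Tr r^\dagger r/2b_-)$. Together they
form the quaternion Hermitian matrix
\begin{equation}\label{Q}
Q=\begin{pmatrix}q&r\\-\bar r&\bar q\end{pmatrix},
\end{equation}
with doubly degenerate eigenvalues $\lambda_1,\ldots,\lambda_{2n}$ and
$\Phi(q,r,\bar r)=\prod_\mu\lambda_\mu$. The $\chi$ integral now equals
$(iN)^{2nM}\Phi(q+\delta q,r+\delta r,\bar r+\delta\bar r)^M$, where
\[
iN\delta q_{\mu\nu}=x_\mu\delta_{\mu\nu}-\bar\phi_\nu\Gamma\phi_\mu,\qquad
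iN\delta r_{\mu\nu}=\phi_\mu\bar\Omega\phi_\nu,\qquad
iN\delta\bar r_{\mu\nu}=\bar\phi_\mu\Omega\bar\phi_\nu .
\]
Because $\Phi$ is a polynomial, the shifts can be moved into the Gaussian
weight. The weight is thereby multiplied by the exponential of
\[
-\frac{iN}{b_+}\Bigl[\Tr Xq-\bar\phi\,(q\otimes\Gamma)\phi\Bigr]
-\frac{iN}{2b_-}\Bigl[\bar\phi\,(r\otimes\Omega)\bar\phi
+\phi\,(\bar r\otimes\bar\Omega)\phi\Bigr]+O(1/N),
\]
where the last term is quadratic in the shifts and independent of $Q$. We
integrate over $\phi$, using $N^2/b_\pm=N\mp a+O(1/N)$ and the fact that $\Phi$
is even in $(D_1,D_2)$. The outcome is
\begin{align}
Z_N&=N^{2nM}\Bigl\langle\Bigl[(-1)^n\prod_\mu\lambda_\mu\Bigr]^Mf_N(Q)
\Bigr\rangle,\label{dual}\\
f_N(Q)&\longrightarrow e^{\frac a2\Tr(q^2-r^\dagger r)-i\Tr Xq}\,\Phi_Q,\qquad
\Phi_Q=\Phi\Bigl(\bigoplus_\mu m(x_\mu)+i\gamma\,q\otimes1,\;
i\gamma\,r\otimes W,\;i\gamma\,\bar r\otimes\bar W\Bigr).\label{PhiQ}
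\end{align}
The average is over the Gaussian symplectic ensemble, with eigenvalue density
proportional to
$\prod_{\mu<\nu}(\lambda_\mu-\lambda_\nu)^4e^{-N\sum_\mu\lambda_\mu^2/2}$. The
convergence is locally uniform in $Q$. For bounded $E$ one has
$|f_N|\le C(1+\|Y\|)^{2n^2}e^{C\Tr Q^2}$, uniformly in $W$ and in large $N$.

Laplace's method on the real axis applies to Eq.~(\ref{dual}). The function
$\ln|\lambda|-\lambda^2/2$ is maximal at $\lambda=\pm1$, with value $-\frac12$
and second derivative $-2$. The fluctuations are integrated with \cite{mehta}
\[
\int d^p\lambda\prod_{\mu<\nu}(\lambda_\mu-\lambda_\nu)^4
e^{-N\sum_\mu\lambda_\mu^2/2}
=(2\pi)^{p/2}N^{p/2-p^2}\prod_{j=1}^p\tfrac12(2j)! .
\]
A maximum with $l$ positive eigenvalues contributes at order
$e^{-nN}N^{2l(2n-l)}$, so the $\binom{2n}{n}$ maxima with $l=n$ dominate. There
$Q^2=1$, $\Tr Q=0$, and $\Tr r^\dagger r=2n-\Tr q^2$. If $dQ$ denotes the
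invariant probability measure on this $4n^2$-dimensional manifold, then
\begin{equation}\label{Z}
\frac{e^{nN}Z_N}{N^{2nM+2n^2}}\longrightarrow
2^{2n^2+n}e^{-na}\prod_{j=1}^n\frac{(2j-1)!}{(2n+2j-1)!}\;Z,\qquad
Z=\int dQ\;e^{\frac12\alpha^2\Tr q^2-i\Tr Xq}\,\Phi_Q .
\end{equation}
We insert Eqs.~(\ref{TN}) and (\ref{Z}) into Eq.~(\ref{finite}) and apply
Stirling's formula to $c_N$. All $N$ dependence cancels, and we arrive at
\begin{subequations}\label{main}
\begin{align}
R_n(E,W,Y)&=C_n\,\frac{\prod_{j<k}(E_j-E_k)^2}{\det(1-W\bar W)^{3n+1/2}}
\exp\left[-\alpha^2\Tr(1-W\bar W)^{-1}
-\frac{\Tr(\cG^{-1}\cA)^2}{8\alpha^2}\right]Z,\\
C_n&=\frac{2^{n^2-2n}}{\pi^{n^2+3n/2}\,\alpha^{n(2n-1)}}
\prod_{j=1}^n\frac{(2j-1)!}{(2n+2j-1)!},
\end{align}
\end{subequations}
for $\|W\|<1$, with $\cG$, $\cA$, and $Z$ given by Eqs.~(\ref{GA}),
(\ref{PhiQ}), and (\ref{Z}). Since $\Tr q=0$, only energy differences enter.

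The limit can be interchanged with integrations over $W$, $Y$, and bounded sets
of energies. Indeed, Bernoulli's inequality gives $T_N\le C(\det\Theta)^{3n+1}$
for large $N$, and $\cG\le2$ gives $\Tr(\cG^{-1}\cA)^2\ge\frac12\Tr Y^2$.
Together with the bound on $f_N$, these provide an integrable majorant for
$R_n^{(N)}$.

Equation~(\ref{main}) also fixes the joint statistics of the wave-function
amplitudes. By orthogonal invariance of the ensemble (\ref{model}), any fixed
number of rows of $N^{1/2}U$ become, at given $W$, independent Gaussian vectors
with $\langle\bar\psi_j\psi_k\rangle=\delta_{jk}$ and
$\langle\psi_j\psi_k\rangle=W_{jk}$ \cite{french,adam}. The weight of this
mixture of Gaussians is $\int R_n\,dY$.

As a first application we take a group of nearly degenerate levels, at arbitrary
$\alpha$. Their overlaps are distributed according to Eq.~(\ref{main}) with the
Vandermonde factor removed and $\Lambda=0$. The integrand of $Z$ is then
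invariant under $q\to uqu^\dagger$, $r\to uru^T$ with $u$ unitary. The condition
$Q^2=1$ reads $q^2+rr^\dagger=1$, $qr+r\bar q=0$. Almost every $Q$ can therefore
be brought to the form $q=\bigoplus_jk_j\sigma_3$,
$r=\bigoplus_j i\sigma_2\sin\vartheta_j$, with Pauli matrices $\sigma_i$ and
$k_j=\cos\vartheta_j\in(0,1)$.

The density of the $k_j$ follows from the volume of the orbit. Rotations within
block $j$ give $k_j^2\sin\vartheta_j\,d\vartheta_j=k_j^2\,dk_j$. Rotations
between blocks $i$ and $j$ span four complex lines, with area factors
$2\pm2\cos(\vartheta_i\pm\vartheta_j)$ whose product is $16(k_i^2-k_j^2)^2$.
The density is thus proportional to $\prod_jk_j^2\prod_{i<j}(k_i^2-k_j^2)^2$.
The integral $\Phi_Q$ factorizes over the blocks, and each factor becomes a
determinant $f(k_j)$ upon interchanging $\phi$ and $\bar\phi$ in the second
component of the block. Andr\'eief's integration formula then yields
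\begin{equation}\label{hankel}
Z=\frac{\det\left[\int_0^1dk\,k^{2i+2j-2}e^{\alpha^2k^2}f(k)\right]_{i,j=1}^n}
{\det\left[(2i+2j-1)^{-1}\right]_{i,j=1}^n},\qquad
f(k)=\det\begin{pmatrix}Y-i\gamma k&\gamma\sqrt{1-k^2}\,W\\
-\gamma\sqrt{1-k^2}\,\bar W&\bar Y+i\gamma k\end{pmatrix}.
\end{equation}

For $n=1$ the choice $\Lambda=0$ is no restriction. Then
$f=Y^2+\gamma^2[k^2+(1-k^2)\rho]$ and $\Tr(\cG^{-1}\cA)^2=2Y^2/(1-\rho)$.
Integrating over $Y$ and the phase of $W$, and dividing by the level density
$1/\pi$, we get
\begin{equation}\label{one}
P(\rho)=\frac{\alpha^2e^{-\alpha^2/(1-\rho)}}{(1-\rho)^2}
\int_0^1dk\,k^2e^{\alpha^2k^2}
\left[1+2\alpha^2\Bigl(k^2+\frac{\rho}{1-\rho}\Bigr)\right].
\end{equation}
Integration by parts turns this into the result of Ref.~\cite{vlbb}, including
its normalization.

Our second application is the late crossover, $\alpha\to\infty$. We condition on
the energies $E_j=\gamma\epsilon_j$, with fixed distinct $\epsilon_j$, and write
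$\epsilon_{jk}=\epsilon_j-\epsilon_k$ and $Y=\gamma y$. The exponent in $Z$ is
then proportional to $\gamma$. Its real part is maximal on the Grassmannian
$r=0$, and there it is stationary where $q$ commutes with $X$. Such a $q$
consists of $2\times2$ blocks, each equal to $\pm1$ or lying on a two-sphere of
traceless matrices.

These stationary manifolds are nondegenerate. By the symmetry $r\to-r$ the
Hessian splits into a part in the $r$ directions, whose real part is negative
definite, and the Hessian of $-i\Tr Xq$ on the Grassmannian, whose transverse
eigenvalues are nonzero multiples of the $\epsilon_{jk}$. By the method of
stationary phase \cite{hormander} the manifold of highest dimension dominates,
which is the one with all blocks traceless. The integrand is invariant under the
rotations of the blocks, which act transitively on it. Up to a factor
independent of $W$ and $y$ we therefore have
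\begin{equation}\label{Zlate}
Z\longrightarrow\prod_{j=1}^n\det\left[1+m(E_j)^2/\gamma^2\right].
\end{equation}
Both sides are polynomials of bounded degree in $W$, $\bar W$, and $y$, and the
convergence holds for each coefficient.

If the distinct $E_j$ are instead held fixed, Eq.~(\ref{Zlate}) and all its
consequences hold with $\epsilon_{jk}=0$. The whole Grassmannian then
contributes, $\gamma^{-2n^2}\Phi_Q$ tends to $\det(1+y^2)^n$ on it, and the
remaining integral of $e^{-i\Tr Xq}$ does not vanish, being proportional to the
GUE correlation function divided by $\prod_{j<k}(E_j-E_k)^2$ \cite{gue}.

The exponent in Eq.~(\ref{main}) has its only maximum at $W=y=0$, with quadratic
part $-\frac12\gamma[\sum_{jk}(1+\epsilon_{jk}^2)|W_{jk}|^2+\Tr y^2]$. The
variables $\gamma^{1/2}W_{jk}$, $j\le k$, thus converge to independent complex
Gaussians, with
\begin{equation}\label{lorentz}
\langle|W_{jk}|^2\rangle\simeq
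\frac{1+\delta_{jk}}{2\alpha^2(1+\epsilon_{jk}^2)} .
\end{equation}
This establishes the Gaussian surmise and the Lorentzian variance of
Ref.~\cite{adam}.

To see the correlations that are absent at this order, we fix
$W_{jj}=\sqrt{\rho_j}$ at arbitrary values in $[0,1)$ and integrate over the
other variables. Put $\theta_j=1-\rho_j$ and, for a given pair of levels,
$p=\sqrt{\rho_j\rho_k}$. The function $\Tr\Theta^{-1}=\frac12\Tr\cG^{-1}$ is
strictly convex in $W$ and invariant under sign changes of the wave functions.
The exponent is therefore maximal only at diagonal $W$ and $y=0$, where $\cA=0$.
At this point the polynomial (\ref{Zlate}) equals
$\prod_{j\ne k}(1+\epsilon_{jk}^2\theta_k^2)$.

Up to a constant, $\exp[-\Tr(\cG^{-1}\cA)^2/4\gamma]$ is the density of
$2F^\dagger VF$ at fixed $F$, multiplied by the Jacobian $(\det\Theta)^{n-1/2}$.
Its integral over $Y$ is that Jacobian times the density of the block $2U^TVU$,
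evaluated at $W\Lambda-\Lambda W$. For diagonal $W$ the real and imaginary parts
of the elements $j<k$ of this block are independent, with variances
$\frac12\gamma(1\mp p)$. We expand $\Tr\cG^{-1}$ to second order in
$W_{jk}=u_++iu_-$ and find that each pair contributes
\[
\int\frac{du_+du_-}{\sqrt{1-p^2}}\exp\left\{-\gamma\sum_\pm u_\pm^2
\left[\frac{1-p^2\pm p(\theta_j+\theta_k)}{\theta_j^2\theta_k^2}
+\frac{\epsilon_{jk}^2}{1\mp p}\right]\right\}.
\]
After these integrations each $\theta_j$ appears with the power
$-3n-\frac12+n-\frac12+2(n-1)=-3$. This matches the large-$\alpha$ form
$P(\rho)\simeq\alpha^2\theta^{-3}e^{-\alpha^2\rho/\theta}$ of Eq.~(\ref{one}).
The overall constant is fixed by normalization, since the weight concentrates at
$\rho_j=0$. The joint distribution of the phase rigidities at given energies
thus satisfies
\begin{subequations}\label{pair}
\begin{align}
\lim_{\alpha\to\infty}
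\frac{P(\rho_1,\ldots,\rho_n)}{P(\rho_1)\cdots P(\rho_n)}
&=\prod_{j<k}g(\rho_j,\rho_k,\epsilon_{jk}),\\
g(\rho_1,\rho_2,\epsilon)&=
\frac{(1+\epsilon^2\theta_1^2)(1+\epsilon^2\theta_2^2)}
{(1+\epsilon^2)\sqrt{\left[1-\rho_1\rho_2(1+\theta_1+\theta_2)
+\epsilon^2\theta_1^2\theta_2^2\right]^2-\rho_1\rho_2\theta_1^2\theta_2^2}} .
\end{align}
\end{subequations}

The maximum is nondegenerate and its position does not depend on the $\rho_j$,
so the limit also holds for derivatives with respect to $\sqrt{\rho_j}$. The
integral is even in these variables. For $n=2$ and small $\rho_j$ the
distribution is therefore a product measure times
$1+\rho_1\rho_2[\partial_1\partial_2\ln g(0,0,\epsilon)+o(1)]$, with
$\partial_j=\partial/\partial\rho_j$. Each factor of the product measure has
variance $\simeq\alpha^{-4}$, and values of $\rho_j$ of order unity have
exponentially small weight. Expansion of $g$ then gives
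\begin{equation}\label{cov}
\lim_{\alpha\to\infty}\alpha^8
\bigl(\langle\rho_1\rho_2\rangle-\langle\rho_1\rangle\langle\rho_2\rangle\bigr)
=\frac{7-2\epsilon^2}{2(1+\epsilon^2)^2},\qquad
\epsilon=\frac{\pi(E_1-E_2)}{2\alpha^2\Delta},
\end{equation}
where the mean level spacing $\Delta$ has been restored. Since
$\langle|\psi_j|^4\rangle=2+\rho_j$ at given $W$, this is also the covariance of
$|\psi_1|^4$ and $|\psi_2|^4$ at two distant points.

Nearby levels are positively correlated, and levels with $\epsilon^2>7/2$ are
anticorrelated. The surmise of Ref.~\cite{adam} was motivated by an effective
GUE of size $\gamma$. Taken literally, that ensemble has the covariance
$8/[\gamma(\gamma+1)^2(\gamma+3)]$, which is asymptotically seven times smaller
than Eq.~(\ref{cov}) at $\epsilon=0$. The correspondence with a finite GUE thus
does not extend to this quantity.

We finally remove the Gaussian assumption. Let the elements $A_{ij}$, $i<j$, be
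independent, with mean zero, variance $a$, and uniformly bounded fourth moments.
Let $S$ be any real symmetric random matrix, independent of $A$, with the
following properties as $N\to\infty$.
\begin{enumerate}
\item[(i)] Its eigenvalues $s_i$ converge in distribution to the bulk GOE point
process of density $1/\pi$.
\item[(ii)] The largest component of the eigenvectors with $s_i$ in any bounded
interval tends to zero in probability.
\item[(iii)] For some $\eta_0$, the average
$\langle|\Tr(S-i\eta)^{-1}|\rangle$ is bounded uniformly in $N$ and
$\eta\ge\eta_0$. For some real $\kappa$,
$\lim_{\eta\to\infty}\limsup_N\langle|\Tr(S-i\eta)^{-1}-\kappa-i|\rangle=0$.
\end{enumerate}
\emph{Then the levels of $H+a\kappa$ in any bounded interval, together with
their overlap matrix $W$, converge in distribution to the same limit as in the
Gaussian ensemble. The $n$-level densities of this limit are $\int R_n\,dY$.}

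The conditions hold for a real symmetric Wigner matrix with identically
distributed centered elements whose moments are all finite, after centering at
any fixed bulk energy and rescaling. Condition (i) is fixed-energy universality
\cite{beyy}. Condition (ii) follows because all eigenvector components are
$O(\sqrt{\ln N/N})$ with probability tending to one \cite{gnt}. Condition (iii)
follows from the optimal local law \cite{gnt}: for the spectrum scaled to
$[-2,2]$, the normalized trace of the resolvent at height $v\in[C/N,1]$ above
the bulk differs from its semicircle value by $O(1/Nv)$ in the mean. The same
estimate holds for the GOE \cite{bmp}, so the ensemble (\ref{model}) satisfies
(i)--(iii) with $\kappa=0$.

For the proof we show that distant levels of $S$ cause only the shift
$-a\kappa$. Let $\Pi_l$, $l\ge0$, project onto the eigenvectors of $S$ with
$|s_i|\le2^l$. Put $\Pi_{-1}=0$, $\cP_l=\Pi_l-\Pi_{l-1}$, and
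$H_L=S+\Pi_LV\Pi_L-a\kappa$. We claim that for every $\delta>0$
\begin{equation}\label{trunc}
\lim_{L\to\infty}\limsup_{N\to\infty}\;
{\rm Prob}\left(\|(H-i)^{-1}-(H_L-i)^{-1}\|>\delta\right)=0 .
\end{equation}
With $G_0=(S-i\eta)^{-1}$ and $\eta\ge\max(\eta_0,1)$, multiplying out verifies
the identity
\begin{gather}
H-i\eta=(1+K')(S-i\eta)(1+K)+B,\label{factor}\\
K=\sum_lG_0\cP_lV\Pi_{l-1},\qquad K'=\sum_l\Pi_{l-1}V\cP_lG_0,\qquad
B=\sum_l\left(\cP_lV\cP_l-\Pi_{l-1}V\cP_lG_0V\Pi_{l-1}\right).\nonumber
\end{gather}
The same identity holds for $H_L$ if the sums are cut at $l=L$ and $a\kappa$ is
subtracted from $B$. We introduce the weight $J=\sum_l2^{l/3}\cP_l$ and set
$\hat K=JKJ^{-1}$, $\hat K'=J^{-1}K'J$, $\hat B=J^{-1}BJ^{-1}$. Then
\begin{equation}\label{neumann}
J(H-i\eta)^{-1}J=(1+G\hat B)^{-1}G,\qquad
G=(1+\hat K)^{-1}JG_0J(1+\hat K')^{-1},\qquad \|JG_0J\|\le C\eta^{-1/3}.
\end{equation}

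By (iii), the rank $d_l$ of $\Pi_l$ has mean at most $C2^l$. With probability as
close to one as we wish, $d_l\le C'(l+1)^22^l$ for all $l$. We fix such an $S$
and average over $A$, writing $\lesssim$ for inequality up to a constant and a
power of $l+1$. A sum $\Sigma$ of independent centered Hermitian $d\times d$
matrices $\Sigma_i$ obeys \cite{tropp}
\[
\langle\|\Sigma\|\rangle\le C\ln(2d)\left[\|\langle\Sigma^2\rangle\|^{1/2}
+\langle\max_i\|\Sigma_i\|^2\rangle^{1/2}\right].
\]
For $\Sigma=\Pi_lV\Pi_l$ we have $\|\langle\Sigma^2\rangle\|\le ad_l$. The
summand containing $A_{ij}$ has norm at most
$2|A_{ij}|[(\Pi_l)_{ii}(\Pi_l)_{jj}]^{1/2}$, and the fourth moments of these
norms add up to at most $Cd_l^2$. Hence
$\langle\|\Pi_lV\Pi_l\|\rangle\lesssim2^{l/2}$. The $l$-th terms of $\hat K$ and
$\hat K'$ thus have mean norm $\lesssim2^{5l/6}/\max(2^l,\eta)$, and
$J^{-1}\cP_lV\cP_lJ^{-1}$ has mean norm $\lesssim2^{-l/6}$.

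The operator $\Pi_{l-1}V\cP_lG_0V\Pi_{l-1}$ has the mean
$a\Pi_{l-1}\Tr\cP_lG_0$. In the eigenbasis of $S$ its elements are quadratic
forms in the $A_{ij}$, whose coefficient matrices have Hilbert-Schmidt norm at
most $2\|\cP_lG_0\|_{\rm HS}$. Their variances are therefore $\lesssim2^{-l}$.
After multiplication by $J^{-1}$ on both sides, the fluctuating part has a mean
square Hilbert-Schmidt norm
$\lesssim2^{-l}(\Tr\Pi_lJ^{-2})^2\lesssim2^{-l/3}$. All of the resulting bounds
on the norms are summable over $l$, uniformly in $N$ and $\eta$.

What is left is the mean of $B$, which equals $-a\sum_k\tau_k\cP_k$ with
$\tau_k=\Tr(1-\Pi_k)G_0$. A term-by-term comparison with
$t=\Tr(S-i\eta')^{-1}$, $\eta'=\max(\eta,2^k)$, gives
$|\tau_k-t|\le2\,{\rm Im}\,t$. By (iii), $\langle|\tau_k|\rangle$ is bounded
uniformly in $k$, $\eta$, and $N$. Moreover,
\[
\tau_L=\Tr(S-i2^L)^{-1}+2^{-L}\sum_i\varphi(2^{-L}s_i)+O(\eta2^{-L}),\qquad
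\varphi(x)=\frac{1_{|x|>1}}{x}-\frac1{x-i},
\]
with the error estimated in the mean. Here $|\varphi|\le2/(1+x^2)$ and
$\int\varphi\,dx=-i\pi$. By (i), the law of large numbers for the GOE process,
and the bound on $\langle d_l\rangle$, the second term tends to $-i$ in
probability when $N\to\infty$ and then $L\to\infty$. Thus $\tau_L\to\kappa$.
The means of $\hat B$ for $H$ and for $H_L$ differ in norm by at most
$a|\tau_L-\kappa|+a\sum_{k>L}2^{-2k/3}|\tau_k-\kappa|$, which also tends to
zero.

We now fix $\eta$ so large that $\|\hat K\|$, $\|\hat K'\|$, and
$\|G\|\,\|\hat B\|$ are below $\frac12$ for both $H$ and $H_L$, except on an
event of arbitrarily small probability. The differences between the two sets of
operators tend to zero in probability. By Eq.~(\ref{neumann}) and $J\ge1$, so
does the difference of the resolvents at $i\eta$, outside that event. The
difference of the resolvents at $i$ is at most $\eta^2$ times larger. This
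proves Eq.~(\ref{trunc}).

The overlaps $W_{jk}$ are unchanged by a real change of basis, so they may be
computed in the eigenbasis of $S$. On the range of $\Pi_L$ the matrix
$H_L+a\kappa$ is then $\diag(s_i)+iA'$, and its remaining levels lie outside
$[-2^L,2^L]$. Given $S$, the elements of $A'$ above the diagonal are
uncorrelated with variance $a$. By (ii) and Lyapunov's central limit theorem
they become independent Gaussians. With (i), this finite block has a limiting
law that depends only on $a$ and $L$.

In the Gaussian ensemble, Eq.~(\ref{main}) for $n=1,2$ shows that the number of
levels in a bounded interval and the inverse of their smallest spacing are
bounded in probability. Isolated levels and their eigenprojectors depend
continuously on the resolvent in operator norm. Equation~(\ref{trunc}) therefore
lets us pass from the Gaussian matrix to its block, from there to the block of
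the general matrix, and then to the general matrix, with errors in $E$ and $W$
that vanish in probability as $N\to\infty$ and then $L\to\infty$. Both ensembles
thus converge to one limit. Its densities are those of Eq.~(\ref{main}), because
that equation also bounds all moments of the number of levels in the Gaussian
ensemble. This completes the proof.

In conclusion, we have obtained the joint law of any number of levels and of
their time-reversal overlaps throughout the crossover from the orthogonal to the
unitary ensemble, and have shown it to be universal. It reduces to a determinant
of single integrals for nearly degenerate levels and to elementary functions
late in the crossover. In the latter regime the phase rigidities of different
states are correlated over an energy range of order $\alpha^2\Delta$, with a
covariance that changes sign at $|E_1-E_2|=\sqrt{14}\,\alpha^2\Delta/\pi$.

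\end{document}
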